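\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Sug}{\mathrm{Sug}}

\title{Knizhnik--Zamolodchikov--Bernard equations, spectral flow\\ and Virasoro blocks in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I solve the affine Ward identities for spectrally flowed fields of the continuous series in $AdS_3$ string theory in terms of Virasoro conformal blocks. The genus $g$, the flow numbers $w_i$, the boundary positions and the noncritical level are arbitrary, and all descendants are included. The result is an explicit isomorphism, which turns the KZB equations for $n$ fields into the BPZ equations for $2g-2+n+\sum w_i$ degenerate fields. It remains valid where degenerate fields collide, and for $k>2$ no solution is supported on such collisions. Ribault's relation between flow-violating correlators and Liouville theory corresponds to primary fields on the sphere with $\sum w_i\leq 0$.
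\end{abstract}

\section{Introduction and overview}

Much of what is known about the $H_3^+$ model comes from its relation to Liouville theory. On the sphere, Sklyanin's separation of variables \cite{skl} maps the Knizhnik--Zamolodchikov (KZ) equations to Belavin--Polyakov--Zamolodchikov (BPZ) equations \cite{sto}, and this lifts to an identity between correlators \cite{rt}. Ribault \cite{rib} extended the relation to $n$ spectrally flowed primary fields of total flow $-r\leq 0$, which require $n-2-r$ degenerate fields. The case $r=n-2$ was left as a conjecture.

Hikida and Schomerus then derived the relation from the path integral, in every genus and including maximal flow violation \cite{hs1,hs2}; see also \cite{gir}. Guillarmou, Kupiainen and Rhodes constructed the path integral rigorously in an arbitrary gauge field, and proved the correspondence for primary fields \cite{gkr}. For flowed fields at arbitrary boundary points, sphere correlators have recently been expressed through unflowed ones \cite{mrs,ms,ikt,beyond}, following \cite{de}.

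These works give formulas for particular correlators. In higher genus, however, they do not show that affine and Virasoro symmetry impose equivalent constraints: the comparison of differential equations in \cite{hs1} concerns $g\leq1$. Such an equivalence is expected from quantum Langlands duality \cite{sto2,tes,gt}. A local counterpart is the appearance of degenerate modules in twisted Drinfeld--Sokolov reduction \cite{af}. My purpose is to prove the equivalence, for all solutions and all descendants.

The results are as follows. Inside a correlator, the current $J^+$ is a meromorphic one-form with
\begin{equation}
N=2g-2+n+\sum_{i=1}^n w_i \label{N}
\end{equation}
zeroes. I show that the space of states modulo all affine Ward identities is isomorphic to the space of integrands in these zeroes, modulo total derivatives and Virasoro Ward identities \eqref{main}. The isomorphism respects the dependence on moduli \eqref{conn}. It requires no genericity of the spins, of the level $k\neq2$, or of the surface.
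\begin{center}
\begin{tabular}{r|l}
Affine symmetry & Virasoro symmetry\\ \hline
flowed field and its descendants & Verma module\\
simple zero of $J^+$ & degenerate field $V_{-1/2b}$\\
Ward identities for $J^-$ & Ward identities for $T$, and null vectors\\
Sugawara construction & variation of moduli
\end{tabular}
\end{center}

Four consequences follow. The Knizhnik--Zamolodchikov--Bernard (KZB) and BPZ systems are equivalent in every genus (Claim~\ref{cmu}). A correlator is determined by its values at distinct zeroes, without contact terms (Claim~\ref{ccontact}). Blocks of flowed fields at arbitrary boundary points can be built in every genus from the integral \eqref{xbasis}. Finally, maximally flow-violating blocks are Virasoro blocks to all orders (Claim~\ref{cmax}), which is the step missing from the bootstrap argument of \cite{rib}.

The local tool is the inverse Hamiltonian reduction of Semikhatov \cite{sem}, in the form given by Adamovi\'c \cite{ada}. It is known that a dressed degenerate field is a screening current for this realization \cite{ffhst,ada}. The new point is global: the screened integrands account for all blocks, with no further relations.

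Everything here is a statement about the symmetry algebra. I do not construct the model or its structure constants, and I only treat modules on which the flowed zero mode of $J^+$ is invertible. Some remaining questions are listed in the Outlook.

\section{Ward identities and spectral flow}

In this section I write down the Ward identities, and solve those associated with $J^3$ and $J^+$.

\subsection{Preliminaries: flowed fields and their descendants}

The currents $J^a(t)=\sum_\ell J^a_\ell t^{-\ell-1}$ have the nonzero commutators
\begin{equation}
[J^3_\ell,J^3_{\ell'}]=-\tfrac k2\ell\delta_{\ell+\ell',0},\quad
[J^3_\ell,J^\pm_{\ell'}]=\pm J^\pm_{\ell+\ell'},\quad
[J^+_\ell,J^-_{\ell'}]=-2J^3_{\ell+\ell'}+k\ell\delta_{\ell+\ell',0}.
\label{alg}
\end{equation}
The level is any complex number $k\neq2$, and I set
\begin{equation}
b^2=\frac1{k-2},\qquad c=1+\frac{6(k-1)^2}{k-2},\qquad
c_\Sug=\frac{3k}{k-2}=c-6k+2,\qquad \Delta_*=1-\frac{3k}4 .
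\end{equation}
The degenerate field $V_{-1/2b}$ has dimension $\Delta_*$ and is killed by $L_{-2}+b^2L_{-1}^2$.

I will use the following result (\cite{sem}; \cite{ada}, Proposition 3.1 and Sections 4--5, where the level is $-k$). Let $J^3$ and $J^+$ obey \eqref{alg}, let the field $J^+(t)$ be invertible, and let $T$ be a Virasoro field of central charge $c$ which commutes with them. Put $\chi=\p\log J^+$ and $\nu=J^3+\frac k2\chi$. Then
\begin{equation}
J^-=(k-2)\,T\,(J^+)^{-1}+{:}\big(\nu^2-(k-1)\nu'\big)(J^+)^{-1}{:}
\label{Jm}
\end{equation}
completes the algebra \eqref{alg}, and the Sugawara field is
\begin{equation}
T^\Sug=T+{:}J^3\chi{:}-\p J^3-\tfrac k2\big(\chi'-\tfrac12\chi^2\big).
\label{sug}
\end{equation}
Normal ordering puts the negative modes of $\nu$ and $J^3$ on the left, and their other modes on the right.

Fix $n\geq1$ integers $w_i$. States will be described by wave functions of the eigenvalues of $J^+$,
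\begin{equation}
e_i(t)=\sum_{\ell\leq w_i}e_{i,\ell}\,t^{-\ell-1},\qquad \mu_i=e_{i,w_i}\neq0,
\end{equation}
and of a twist $u$ in a small polydisc $U\subset\C^g$. Let $\cA=\mathcal O(U)[e_{i,\ell},\mu_i^{-1}]$. A \emph{space of wave functions} is an $\cA$-module $\cT$ with commuting derivatives $\p/\p u_\alpha$ and $\p/\p e_{i,\ell}$ obeying the Leibniz rule, such that each element depends on finitely many variables. On $\cT$, let $J^+_i(t)$ act as $e_i(t)$, and let
\begin{equation}
J^3_{i,\ell}=\sum_{\ell'\leq w_i-\ell} e_{i,\ell'+\ell}\frac{\p}{\p e_{i,\ell'}}+\frac k2w_i\delta_{\ell,0}\qquad(\ell\geq0).
\end{equation}
Let $\cV=V_1\otimes\cdots\otimes V_n$ be a product of Virasoro modules of central charge $c$, in which every vector is killed by $L_\ell$ for large $\ell$. The space of states is obtained by adding the negative modes of $J^3$ freely:
\begin{equation}
\cS=\C[J^3_{i,\ell}\,;\,\ell<0]\otimes\cS_0,\qquad \cS_0=\cT\otimes\cV .
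\end{equation}
The operator $J^+_{i,w_i}$ is invertible on $\cS$, because it equals $\mu_i$ up to terms which lower the number of $J^3$ modes. The mode $J^+_{i,w_i+\ell}$ with $\ell>0$ lowers their total level by at least $\ell$. The geometric series for $J_i^+(t)^{-1}$ is therefore finite on each state at each order in $t$, and \eqref{Jm} makes $\cS$ a module over $n$ copies of the affine algebra.

Let me check that this includes the flowed fields of \cite{mo,rib}. Consider one point and omit $u$. Take $\cT=\mu^{m}\C[e_\ell,\mu^{-1}]$, and let $V$ be the Verma module of dimension
\begin{equation}
\Delta=-\frac{j(j+1)}{k-2}+\frac k4 .
\label{Delta}
\end{equation}
The states $\mu^{m'}\otimes|\Delta\rangle$ with $m'\in m+\Z$ have the lowest flowed level, and $\nu_0=m'-\frac k2$ on them. By \eqref{Jm},
\begin{equation}
J^+_w\mu^{m}=\mu^{m+1},\qquad J^3_0\mu^m=\big(m+\tfrac k2w\big)\mu^m,\qquad
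J^-_{-w}\mu^m=\big(m(m-1)-j(j+1)\big)\mu^{m-1}.
\label{prim}
\end{equation}
These are the flowed primaries $\Phi^{j,w}_m$, up to normalization. The affine module induced from them maps to $\cS$. On the induced module $J^+_w$ is bijective, since it is bijective on primaries and its adjoint action is locally nilpotent. The image is thus stable under $(J^+_w)^{-1}$, hence under $J^+(t)^{-1}$, $\chi$ and $T$, and it is all of $\cS$. At fixed charge and level, both modules have one basis vector per three-coloured partition. So they are isomorphic.

Two choices of $\cT$ will be used.
\begin{itemize}
\item[(a)] \emph{The $m$- and $x$-bases.} $\cT$ is spanned by the derivatives of the formal delta function $\delta(u-u_0)$, multiplied by $\prod_i\exp(x_ie_{i,0})\mu_i^{m_i}\,\C[e_{i,\ell},\mu_i^{-1}]$. For $w_i\geq0$, the factor $\exp(x_iJ^+_{i,0})$ moves the field to the boundary point $x_i$. The $m$-basis is the case $x_i=0$.
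\item[(b)] \emph{The $\mu$-basis.} $\cT$ consists of smooth functions of $u$ and finitely many $e_{i,\ell}$, with a support condition given in Section~\ref{smu}.
\end{itemize}

\subsection{Ward identities and KZB equations}

Let $C$ be a compact Riemann surface with canonical cycles $\fa_\alpha,\fb_\alpha$, and with distinct points $z_i$ carrying local coordinates. Multivalued objects are expanded at fixed lifts of the $z_i$. In terms of the prime form $E$ \cite{fay}, define
\begin{equation}
\Gamma(t,t')=\p_t\log E(t,t'),\qquad B(t,t')=\p_{t'}\Gamma(t,t'),\qquad \omega_\alpha(t)=\oint_{\fb_\alpha}B(t,\cdot).
\end{equation}
The kernel $\Gamma$ is periodic along $\fa$-cycles. It shifts by $\omega_\alpha(t)$ when $t'$ goes around $\fb_\alpha$, and by $-\omega_\alpha(t)$ when $t$ does. The Bergman projective connection $S_B$ is defined by
\begin{equation}
\Gamma(t,t')=\frac1{t-t'}-\frac{t-t'}6S_B(t)+O\big((t-t')^2\big).
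\label{Gexp}
\end{equation}

Write $J^a[f]=\sum_i\Res_{z_i}f\,J^a_i$. Following Bernard \cite{ber}, I twist $J^\pm$ by $\exp(\pm u_\alpha)$ along $\fb_\alpha$. The Ward operators are
\begin{equation}
J^+[\phi^+],\qquad J^-[\phi^-],\qquad X[\lambda]=J^3[\lambda]+\sum_\alpha\lambda_\alpha\frac\p{\p u_\alpha}.
\label{ward}
\end{equation}
The functions $\phi^\pm$ and $\lambda$ are meromorphic with poles only at the $z_i$, and periodic along $\fa$-cycles. Along $\fb_\alpha$, the function $\phi^\pm$ is multiplied by $\exp(\mp u_\alpha)$, and $\lambda$ shifts by a constant $\lambda_\alpha$. The $\phi^\pm$ are holomorphic in $u$, and $\lambda$ is independent of $u$.

Let $\mathcal H$ be the quotient of $\cS$ by the images of these operators. A \emph{block} $\langle\cdot\rangle$ is a linear form on $\mathcal H$. The operators with $\lambda_\alpha\neq0$ say that $\oint_{\fa_\alpha}J^3$ generates changes of the twist. In case (a) they just eliminate the derivatives of $\delta(u-u_0)$, and blocks are the usual conformal blocks at the twist $u_0$.

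Any deformation of the surface, points and coordinates is obtained by keeping the punctured surface fixed and replacing each coordinate $t$ with $t-\epsilon\zeta_i(t)$, where $\zeta_i$ may have a pole. Call this variation $\delta_\zeta$. In a family of surfaces, wave functions may also depend on the moduli, and the KZB equations are
\begin{equation}
\delta_\zeta\langle s\rangle=\big\langle(\delta_\zeta+L^\Sug[\zeta])s\big\rangle,\qquad
L^\Sug[\zeta]=\sum_i\Res_{z_i}\zeta_i\Big(T_i^\Sug-\frac{c_\Sug}{12}S_B\Big).
\label{kzb}
\end{equation}
Here $\delta_\zeta s$ is taken at fixed $u$ and $e_{i,\ell}$. As usual, $\delta_\zeta+L^\Sug[\zeta]$ descends to $\mathcal H$. I define $L[\zeta]$ on $\cV$ by the same formula with $T$ and $c$.

\subsection{Separation of variables}

Let $Y$ be the set of pairs $(u,e)$, where $u\in U$ and $e$ is a meromorphic one-form with the multipliers of $J^+$, regular away from the $z_i$, and of order exactly $-w_i-1$ at $z_i$. Its expansions at the $z_i$ define the values of the $e_{i,\ell}$ on $Y$.

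Such a form has $N$ further zeroes $y_a$, with $N$ as in \eqref{N}. The zeroes determine $u$ by Abel's theorem, and they determine $e$ up to a factor. Thus $(\mu_1,\{y_a\})$ identifies $Y$ with an open subset of $\C^*\times\mathrm{Sym}^N(C\setminus\{z_i\})$. Let $Y^\circ\subset Y$ be the dense open set where the zeroes are distinct.

Let $I\subset\cA$ be the ideal generated by the functions $J^+[\phi^+]=\sum_i\Res\phi^+e_i$. Put
\begin{equation}
\cT_Y=\cT/I\cT,\qquad Q=X[1]=\sum_iJ^3_{i,0}.
\end{equation}

\begin{claim}\label{csov}
$I$ is the ideal of all elements of $\cA$ which vanish on $Y$. The quotient of $\cS$ by the images of all $X[\lambda]$ and $J^+[\phi^+]$ is $(\cT_Y/Q\cT_Y)\otimes\cV$.
\end{claim}

\begin{proof}
By Serre duality, the equations $J^+[\phi^+]=0$ hold exactly when the series $e_i$ come from one global form. So their zero set is $Y$. For large $P$, the equations in which $\phi^+$ has a pole of order greater than $P$ eliminate the variables $e_{i,\ell}$ with $\ell<-P$. Finitely many equations remain, labelled by a basis of the $\phi^+$ with poles of order at most $P$.

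Their differentials are independent along $Y$. Indeed, suppose that $dJ^+[\phi^+]=0$ at $(u,e)$. The derivatives in $e_{i,\ell}$ give $\phi^+=O(t^{w_i+1})$, so $\phi^+e$ is a holomorphic one-form. The derivative in $u_\alpha$ is the sum of the residues of $e\,\p\phi^+/\p u_\alpha$. This form jumps by $-\phi^+e$ along $\fb_\alpha$, so that sum is a nonzero multiple of $\oint_{\fa_\alpha}\phi^+e$. All $\fa$-periods vanish, and hence $\phi^+=0$.

These linear equations are the ones which present $\mathrm{Sym}^NC$ as a projective scheme over the Jacobian \cite{sch}. They define a smooth space where all $\mu_i\neq0$. By the comparison of algebraic and analytic sheaves for projective maps, they generate the whole ideal of $Y$ in $\cA$.

For the second statement, the Riemann bilinear relations give $\sum\Res\tilde\lambda\,d\lambda=0$, so the $X[\lambda]$ commute. Modulo constants there is exactly one $\lambda$ for each choice of polar parts. Filtering by the number of negative $J^3$ modes shows that $\cS$ is freely generated from $\cS_0$ by the corresponding $X[\lambda]$. The quotient by all $X[\lambda]$ is therefore $\cS_0/Q\cS_0$. Finally,
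\begin{equation}
\big[X[\lambda],J^\pm[\phi^\pm]\big]=J^\pm\Big[\lambda\phi^\pm+\sum_\alpha\lambda_\alpha\frac{\p\phi^\pm}{\p u_\alpha}\Big]
\label{comm}
\end{equation}
is again a Ward operator. It is thus enough to impose the $J^\pm$ identities on $\cS_0$, where $J^+[\phi^+]$ acts by multiplication.
\end{proof}

In particular, there are no blocks if $N<0$. To describe derivatives along $Y$, put
\begin{equation}
\lambda_t(t')=\Gamma(t,t')-\Gamma(t,z_1),\qquad D(t)=J^3[\lambda_t]+\sum_\alpha\omega_\alpha(t)\frac\p{\p u_\alpha}.
\end{equation}
Here $\lambda_t$ is Taylor expanded at each $z_i$ with $t$ fixed, so $D(t)$ contains no negative modes. It is a single-valued one-form in $t$. On wave functions,
\begin{equation}
D(t)=d(t)+\frac k2\sum_iw_i\lambda_t(z_i),
\end{equation}
where $d(t)$ is the vector field $\delta e_i(t')=\lambda_t(t')e_i(t')$, $\delta u_\alpha=\omega_\alpha(t)$.

Let $\p_a$ be the derivative in $y_a$ on $Y^\circ$, at fixed $\mu_1$. The function $\p_a\log e(t')$ has the single pole $1/(y_a-t')$, has no $\fa$-periods, and vanishes at $z_1$. Therefore
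\begin{equation}
\p_a\log e(t')=\lambda_{y_a}(t'),\qquad \p_a=d(y_a).
\label{skl}
\end{equation}
This is the higher genus form of Sklyanin's relation.

\subsection{The factor $\Theta$}

Let $p$ run over all the points $z_i,y_a$, each with a local coordinate, and let $d_p$ be the order of $e$ at $p$. On $Y^\circ$ we have $\chi=e'/e$, and $S_e=\chi'-\frac12\chi^2$ is a single-valued projective connection. In this subsection, deformations $\zeta$ are allowed at all the points $p$.

\begin{claim}\label{ctheta}
Locally there is a function $\Theta$ of the surface, the points $p$ and their coordinates such that
\begin{equation}
\delta_\zeta\log\Theta=\sum_p\Res_p\zeta\,(S_B-S_e).
\label{theta}
\end{equation}
\end{claim}

\begin{proof}
The right-hand side $\eta(\zeta)$ vanishes on global vector fields by the residue theorem, so it is a one-form on moduli space. We have $[\delta_\zeta,\delta_{\tilde\zeta}]=\delta_{\tilde\zeta\zeta'-\zeta\tilde\zeta'}$. Hence $d\eta=0$ follows by subtraction, if both $S=S_B$ and $S=S_e$ obey
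\begin{equation}
\sum_p\Res\big(\tilde\zeta\,\delta_\zeta S-\zeta\,\delta_{\tilde\zeta}S\big)=\sum_p\Res\tilde\zeta\,\big(\zeta'''+2\zeta'S+\zeta S'\big).
\label{recip}
\end{equation}
For $S_B$, Rauch's formula \cite{fay} gives $\delta_\zeta S_B(t')=\frac6{2\pi i}\sum_p\oint_p\zeta(t)B(t,t')^2dt$, with $t'$ inside the contour around the nearby point $p$. The two terms on the left of \eqref{recip} differ by the order of the contours. Exchanging them gives $6\Res_{t=t'}\zeta B^2=\zeta'''+2\zeta'S_B+\zeta S_B'$, as required.

For $S_e$, the variation of $\log e$ in the local coordinates is
\begin{equation}
r=\lambda+\kappa,\qquad\kappa=\zeta'+\chi\zeta .
\label{vare}
\end{equation}
Here $\kappa$ comes from the change of coordinate, and $\lambda$ is a global function without $\fa$-periods which makes $r$ regular at every $p$. Since $\delta_\zeta S_e=r''-\chi r'$, the left-hand side of \eqref{recip} is $-\sum\Res(\tilde\kappa r'+\tilde r\kappa')$. By $\sum\Res\tilde\lambda\lambda'=0$ and $\Res\tilde rr'=0$, this equals $-\sum\Res\tilde\kappa\kappa'=\sum\Res\tilde\zeta(\kappa''-\chi\kappa')$. Finally $\kappa''-\chi\kappa'=\zeta'''+2\zeta'S_e+\zeta S_e'$.
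\end{proof}

Equation \eqref{theta} is of the type which defines the Bergman tau function \cite{kk}. Taking $\zeta=1$ at one point shows that $\p_p\log\Theta$ is $d_p$ times the constant term of $\chi$ at $p$. On a branch where $e(t)\propto\sigma(t)^2\prod_pE(t,p)^{d_p}$, with $\sigma$ the nowhere vanishing $\frac g2$-differential of \cite{fay}, this gives
\begin{equation}
\Theta=\Theta_0(C)\prod_{p<q}E(p,q)^{d_pd_q}\prod_p\sigma(p)^{2d_p}.
\end{equation}
On the sphere, $\Theta=\prod_{p<q}(p-q)^{d_pd_q}$. I will use the notation
\begin{equation}
\rho=\Big(\Theta\prod_i\mu_i^{w_i}\Big)^{k/2},\qquad \nabla_a=\rho^{-1}\p_a\,\rho .
\end{equation}
On $\cT_Y$ we then have $Q=\rho^{-1}\mu_1\p_{\mu_1}\rho$.

\section{Affine blocks from Virasoro blocks}

\subsection{Results}

For $\phi=\phi^-$ as in \eqref{ward}, the ratio $\xi=\phi/e$ is a single-valued vector field. At a point of $Y^\circ$ it runs over all meromorphic vector fields with arbitrary poles at the $z_i$, at most simple poles at the $y_a$, and no other poles. Write $\xi=\sum_{\ell\geq-1}\xi^a_\ell(t-y_a)^\ell$, and define
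\begin{equation}
P_\phi=L[\xi]+\sum_{a=1}^N\Big(-b^2\nabla_a^2\,\xi^a_{-1}-\nabla_a\,\xi^a_0+\Delta_*\xi^a_1-\frac c{12}S_B(y_a)\,\xi^a_{-1}\Big).
\label{P}
\end{equation}
The derivatives act on everything to their right, and $L[\xi]$ acts on $\cV$.

\begin{claim}[Main result]\label{cmain}
Let $k\neq2$. For all $g\geq0$, $n\geq1$, $w_i\in\Z$, $\cT$ and $\cV$, the operators $P_\phi$ extend without poles from $Y^\circ$ to $Y$, and the inclusion $\cS_0\subset\cS$ induces an isomorphism
\begin{equation}
\boxed{\ \mathcal H\ \simeq\ \frac{\cT_Y\otimes\cV}{\operatorname{Im}Q+\sum_\phi\operatorname{Im}P_\phi}\ }
\label{main}
\end{equation}
Under this isomorphism,
\begin{equation}
\boxed{\ \delta_\zeta+L^\Sug[\zeta]\ \longmapsto\ \rho^{-1}\big(\delta_\zeta+L[\zeta]\big)\rho\ }
\label{conn}
\end{equation}
where the variation on the right is taken at fixed $\mu_1$ and $y_a$.
\end{claim}

To interpret this, pair a state $G\otimes v$ with a function $F(v)$ of the $y_a$, linear in $v$, and form the integrand
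\begin{equation}
\rho\,G\,F(v)\ \frac{d\mu_1}{\mu_1}\prod_ady_a .
\label{integrand}
\end{equation}
The image of $Q$ gives total derivatives. Integrating $P_\phi$ by parts, and using \eqref{conn} in \eqref{kzb}, gives
\begin{gather}
F(L[\xi]v)+\sum_a\Big[\xi^a_{-1}\Big(-b^2\p_a^2-\frac c{12}S_B(y_a)\Big)+\xi^a_0\p_a+\xi^a_1\Delta_*\Big]F(v)=0,
\label{bpz}\\
\delta_\zeta F(v)=F(L[\zeta]v).
\label{vir}
\end{gather}
The first equation is the Ward identity $\sum_p\Res_p\xi\,(T-\frac c{12}S_B)=0$, with $L_0=\Delta_*$, $L_{-1}=\p_a$ and $L_{-2}=-b^2\p_a^2$ at $y_a$. So \eqref{bpz} and \eqref{vir} are the BPZ system for
\begin{equation}
F(v)=\Big\langle v\ \prod_{a=1}^NV_{-\frac1{2b}}(y_a)\Big\rangle .
\end{equation}

\subsection{Arguments}

This subsection proves Claim~\ref{cmain}. I write $\equiv$ for equality modulo the images of the $X[\lambda]$. By Claim~\ref{csov} and \eqref{comm}, the isomorphism \eqref{main} will follow if $J^-[\phi]$ acting on $\cS_0$ reduces to $(k-2)P_\phi$.

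\subsubsection{Elimination of $J^3$}

For every state $s\in\cS$, and as Laurent series at $z_i$,
\begin{equation}
J^3_i(t)\,s\equiv D(t)\,s .
\label{J3}
\end{equation}
To see this, expand $\lambda_t(t')$ in $t$ near $z_i$, at fixed $t'$. Each coefficient is an admissible function $\lambda$ in \eqref{ward}, so $X[\lambda_t]s\equiv0$. The operators $D(t)$ and $X[\lambda_t]$ differ only by the two expansions of $1/(t-t')$ at $z_i$. That difference is $\sum_{\ell\in\Z}t'^\ell t^{-\ell-1}$, which produces $J^3_i(t)$.

The commutators of $D$ are
\begin{equation}
[D(t),J^3(t')]=-\tfrac k2B(t,t'),\qquad[D(t),\chi(t')]=B(t,t'),\qquad[D(t),J^+(t')]=\lambda_t(t')J^+(t').
\label{Dcomm}
\end{equation}
Now take $s\in\cS_0$. Move each $J^3$ to the left, replace it by $D$, and move $D$ to the right. This gives
\begin{align}
\nu(t_1)\,e(t)^{-1}s&\equiv e(t)^{-1}R(t_1,t)\,s,\\
\nu(t_1)\nu(t_2)\,e(t)^{-1}s&\equiv e(t)^{-1}\big[R(t_1,t)R(t_2,t)+\tfrac k2B(t_1,t_2)\big]s,
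\end{align}
where $R(t_1,t)=D(t_1)+\frac k2\chi(t_1)-\lambda_{t_1}(t)$. In products of $R$'s, the operators $D$ are always placed to the right of the $\chi$'s.

Normal ordering removes the poles $1/(t_1-t)$ and $1/(t_1-t_2)^2$. By \eqref{Gexp}, what remains of $R(t_1,t)$ at $t_1=t$ is
\begin{equation}
R(t)=D(t)+\tfrac k2\chi(t)+\Gamma(t,z_1),
\end{equation}
and what remains of its $t_1$-derivative is $R'(t)+\frac16S_B$. The total coefficient of $S_B$ in the reduction of \eqref{Jm} is then $\frac k{12}-\frac{k-1}6=\frac{(k-1)^2}2-\frac{(k-2)c}{12}$. Hence
\begin{align}
J^-_i(t)\,s&\equiv e_i(t)^{-1}\Big[(k-2)\Big(T_i(t)-\frac c{12}S_B(t)\Big)+K(t)\Big]s,
\label{Jred}\\
K&=R^2-(k-1)R'+\tfrac12(k-1)^2S_B .
\end{align}

Thus $J^-[\phi]$ reduces to a differential operator whose coefficients lie in $\cA$ and do not depend on the choice of $\cT$. By Claim~\ref{csov}, these coefficients are determined modulo $I$ by their values on $Y^\circ$. It is therefore enough to compute at a point of $Y^\circ$, with an arbitrary local holomorphic wave function $G(u,e)$.

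\subsubsection{The residue theorem}

Apply \eqref{Jred} to $s=\phi(t)G\otimes v$ and take residues at the $z_i$. The first term gives $(k-2)G\otimes L[\xi]v$. The second gives the residues of
\begin{equation}
\Omega(t)=e(t)^{-1}K(t)\big(\phi(t)G\big),
\end{equation}
where $K(t)$ acts on the variables $u$ and $e_{i,\ell}$ at fixed $t$.

I claim that $\Omega$ is a meromorphic one-form on $C$. Along $\fb_\alpha$, the operator $R$ shifts by $-\omega_\alpha$, while $\phi$ and $e$ are multiplied by $\exp u_\alpha$. Since $\exp(-u_\alpha)\,R\,\exp(u_\alpha)=R+\omega_\alpha$, these changes cancel.

For changes of coordinate, recall that $E$ has weight $-\frac12$ in each argument. So $\tilde R=D+\Gamma(\cdot,z_1)+\frac12\chi$ is a one-form, and
\begin{equation}
K=\tilde R^2-(k-1)\big(\tilde R'-\chi\tilde R\big)+\tfrac12(k-1)^2(S_B-S_e)
\end{equation}
is a sum of three quadratic differentials. The poles of $\Omega$ are at the $z_i$ and $y_a$, and therefore
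\begin{equation}
J^-[\phi](G\otimes v)\equiv(k-2)\,G\otimes L[\xi]v-\sum_a\Res_{y_a}\Omega\otimes v\qquad\text{on }Y^\circ .
\label{resthm}
\end{equation}

\subsubsection{The residue at a zero}

Fix $y=y_a$, drop the index $a$, and put $\tau=t-y$. Write $R(t)=\frac k{2\tau}+R_0(t)$ with $R_0=d+\psi$, where
\begin{equation}
\psi(t)=\frac k2\Big(\chi(t)-\frac1\tau+\sum_iw_i\lambda_t(z_i)\Big)+\Gamma(t,z_1).
\end{equation}
Expanding $K$ gives
\begin{equation}
K(t)=\frac{k(3k-2)}{4\tau^2}+\frac k\tau R_0(y)+R_0(y)^2+R_0'(y)+\tfrac12(k-1)^2S_B+O(\tau).
\label{Kexp}
\end{equation}
The $O(\tau)$ term does not contribute to $\Res_y\Omega$.

By \eqref{skl} and \eqref{theta}, $\psi(y)=\p_y\log\rho+\Gamma(y,z_1)$. So $R_0(y)$ acts on $Y^\circ$ as $\tilde\nabla=\nabla+\Gamma(y,z_1)$. Moreover $\p_y\chi(t)=B(y,t)$, so the total derivative of $\psi(y)$ is $\psi'(y)+\frac k{12}S_B$. The chain rule then gives
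\begin{equation}
R_0(y)^2+R_0'(y)=\tilde\nabla^2-\tfrac k{12}S_B .
\label{chain}
\end{equation}
Only derivatives tangent to $Y$ are left.

Next write $\phi=e\,\xi$. By \eqref{skl} and \eqref{Gexp}, with all derivatives at fixed $t$,
\begin{align}
e(t)^{-1}\tilde\nabla\,e(t)&=\nabla+\Gamma(y,t)=\nabla-\frac1\tau+\frac\tau6S_B+O(\tau^2),\\
e(t)^{-1}\tilde\nabla^2e(t)&=\nabla^2+\Big(-\frac2\tau+\frac\tau3S_B+O(\tau^2)\Big)\nabla-\frac12S_B+O(\tau).
\end{align}
These operators act on $\xi G$, which has a simple pole, and $\nabla(\xi G)=\xi_{-1}G/\tau^2+O(1/\tau)$. The error terms therefore have no residue. The coefficient of $S_B\,\xi_{-1}G$ in the residue is
\begin{equation}
\frac{(k-1)^2}2-\frac k{12}+\frac k6+\frac13-\frac12=\frac{(k-2)c}{12}.
\end{equation}
The other terms are
\begin{equation}
\Res_{t=y}\Big(\nabla^2+\frac{k-2}\tau\nabla+\frac{3k(k-2)}{4\tau^2}\Big)\xi G .
\end{equation}
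The residue is an integral over a fixed contour, so it commutes with $\nabla$. Using $\tau^{-1}\nabla=\nabla\tau^{-1}-\tau^{-2}$, I obtain
\begin{equation}
\Res_y\Omega=\nabla^2(\xi_{-1}G)+(k-2)\Big(\nabla(\xi_0G)-\Delta_*\xi_1G+\frac c{12}S_B\,\xi_{-1}G\Big).
\end{equation}

With \eqref{resthm}, this shows that $J^-[\phi]$ reduces to $(k-2)P_\phi$ on $Y^\circ$. The reduced operator has coefficients in $\cA$, and it is tangent to $Y$ on a dense subset. It is therefore a regular differential operator on all of $Y$, and it descends to $\cT_Y\otimes\cV$. This proves \eqref{main}.

\subsubsection{The dependence on moduli}

By \eqref{J3} and \eqref{Dcomm}, ${:}J^3\chi{:}\equiv\chi D+\frac16S_B$ on $\cS_0$. Since $\frac16+\frac1{12}(c-c_\Sug)=\frac k2$, formula \eqref{sug} gives
\begin{equation}
L^\Sug[\zeta]\equiv L[\zeta]+\sum_i\Res_{z_i}\kappa D+\frac k2\sum_i\Res_{z_i}\zeta\,(S_B-S_e),\qquad\kappa=\zeta'+\chi\zeta .
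\end{equation}
The last term is $\frac k2\delta_\zeta\log\Theta$.

In the middle term, the vector field $\sum_i\Res\kappa\,d$ changes $\log e(t')$ by $r(t')=\frac1{2\pi i}\sum_i\oint_{z_i}\kappa(t)\lambda_t(t')dt$, with $t'$ inside a contour. This is regular at each $z_i$ and vanishes at $z_1$. Moving the contour across $t'$ gives $r=\lambda+\kappa$, where $\lambda$ is global, has no $\fa$-periods and is regular at the $y_a$. The $\fb$-periods of $\lambda$ are the accompanying changes of $u$. By \eqref{vare}, this is exactly the variation of $(u,e)$ under $\delta_\zeta$ at fixed $\mu_1$ and $y_a$.

The scalar part of the middle term is $\frac k2\sum_iw_ir(z_i)=\frac k2\delta_\zeta\log\prod_i\mu_i^{w_i}$. Adding the terms gives \eqref{conn} on $Y^\circ$, hence on $Y$. This completes the proof. \qed

\medskip
As a check, take one field with $w=2$ at the origin of the sphere. Then $e=\mu(1-t/y)t^{-3}$ and $\rho=\mu^ky^{-3k/2}$. Take $\phi=t^{-2}$ and the primary with $m=1-k$, whose image is neutral. Formula \eqref{P} gives the factor
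\[
(k-2)\Delta+\big(2-\tfrac{3k}2\big)\big(1-\tfrac{3k}2\big)+(k-2)\big(1-\tfrac{3k}2\big)=k(k-1)-j(j+1)
\]
for $(k-2)P_\phi$, in agreement with \eqref{prim}.

\section{Correlation functions of flowed fields}

From now on $V_i$ is the Verma module of dimension \eqref{Delta} with spin $j_i$, and $v_0\in\cV$ is the product of the primary states. I write $h_i=m_i+\frac k2w_i$.

\subsection{The $\mu$-basis}\label{smu}

For an open set $Y'\subset Y$, take the smooth wave functions whose support meets $Y$ in a compact subset of $Y'$. By Claim~\ref{csov}, the left- and right-moving $J^+$ identities say that $\langle G\otimes v\rangle$ depends only on $G|_Y$. A \emph{$\mu$-basis correlator} on $Y'$ is a family of blocks with this property, which obeys \eqref{kzb} and is a distribution in $Y'$ and the moduli.

\begin{claim}\label{cmu}
Let $Y'\subset Y^\circ$ be simply connected. The formula
\begin{equation}
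\langle G\otimes v\rangle=\int_{Y'}\frac{d^2\mu_1}{|\mu_1|^2}\prod_{a=1}^Nd^2y_a\ |\rho|^2\,G\,F(v)
\label{mu}
\end{equation}
is a bijection between $\mu$-basis correlators and distributions $F$ which solve \eqref{bpz}, \eqref{vir} and $\p_{\mu_1}F=0$.
\end{claim}

\begin{proof}
Every distribution on $Y'$ can be written uniquely in this form. By Claim~\ref{cmain}, it extends to a block if and only if it kills the images of $Q$ and the $P_\phi$, and the extension is then unique. Since $G|_{Y'}$ is an arbitrary test function, these conditions are $\p_{\mu_1}F=0$ and \eqref{bpz}. By \eqref{conn}, the KZB equations become \eqref{vir}.
\end{proof}

In particular, $F$ can be a Liouville correlator, with its conformal anomaly normalized by $S_B$. Then \eqref{mu} obeys all affine Ward identities. It gives every descendant correlator after finitely many uses of \eqref{Jm} and \eqref{J3}.

On the sphere, $\mu_i=\upsilon\prod_a(z_i-y_a)\prod_{l\neq i}z_{il}^{-w_l-1}$ for a common scale $\upsilon$. For $G=\prod_i\mu_i^{m_i}$, up to a constant,
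\begin{gather}
\rho\,G=\upsilon^{\sum h_i}\prod_{i<l}z_{il}^{\beta_{il}}\prod_{a<a'}y_{aa'}^{k/2}\prod_{i,a}(z_i-y_a)^{m_i-\frac k2},
\label{sphere}\\
\beta_{il}=\tfrac k2(w_i+1)(w_l+1)-h_i(w_l+1)-h_l(w_i+1).\nonumber
\end{gather}
For $\sum w_i=-r\leq0$, this is the kernel of the $m$-basis formula in Section 3.2 of \cite{rib}. The integral over $\upsilon$ gives its charge conservation rule.

\subsection{Absence of contact terms}

Separation of variables is singular where zeroes collide. Formula \eqref{mu} might therefore have to be completed by undetermined terms supported there. The regularity of $P_\phi$ allows me to exclude this ambiguity.

\begin{claim}\label{ccontact}
Suppose that $k\neq2$ is not a rational number smaller than $1$; this includes all $k>2$. Then a $\mu$-basis correlator on $Y$ which vanishes on $Y^\circ$ is zero.
\end{claim}

\begin{proof}
By Claim~\ref{cmain}, all descendants are obtained by differentiating $\Psi(G)=\langle G\otimes v_0\rangle$. Suppose that $\Psi\neq0$. Choose a point of its support with the largest number of distinct zeroes, and a cluster $y_1=\dots=y_M$ at that point, with $M\geq2$. Let $y_0$ be the mean of $y_1,\dots,y_M$. The power sums $p_l=\sum_{a\leq M}(y_a-y_0)^l$, with $2\leq l\leq M$, are part of a coordinate system on $Y$. Near the chosen point, $\Psi$ is supported on $p_2=\dots=p_M=0$. Give $p_l$ weight $l$, and the other coordinates weight zero.

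The functions $\phi$ have arbitrary jets at the collision point. So there is a combination of them, with coefficients locally holomorphic on $Y$, such that $\xi=\sum_{a\leq M}(t-y_a)^{-1}+\text{regular}$ near the cluster. Use \eqref{conn} to replace $L[\xi]$ with a derivative in the moduli, which does not lower weights. This gives an operator $P$ with holomorphic coefficients such that $\Psi(PG)=0$ for all test functions $G$ supported near the point.

Put $A_a=\sum_{a'\neq a}y_{aa'}^{-1}$ and $S=\sum_{a\neq a'}y_{aa'}^{-2}$, with indices in the cluster. At leading order, $\nabla_a=\p_a+\frac k2A_a$, $\xi^a_0=A_a$ and $\sum_a\xi^a_1=-S$. Also $\sum_aA_a^2=-\sum_a\p_aA_a=S$. The multiples of $S$ in \eqref{P} cancel, since $\frac k4+(\frac k2-1)+\Delta_*=0$. Therefore
\begin{equation}
P=-b^2\cL+(\text{terms of weight}\geq-1),\qquad
\cL=\sum_{a\leq M}\p_a^2+2(k-1)\sum_{a<a'\leq M}\frac{\p_a-\p_{a'}}{y_a-y_{a'}} .
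\end{equation}

The operator $\cL$ is surjective on $\C[p_2,\dots,p_M]$, by a standard argument for Calogero Laplacians \cite{dun}. For $f$ homogeneous of weight $d$,
\begin{equation}
\cL(p_2^{l+1}f)=2(l+1)(2d+2l+\gamma)\,p_2^lf+p_2^{l+1}\cL f,\qquad\gamma=(M-1)\big(1+M(k-1)\big).
\end{equation}
The coefficient never vanishes under the assumption on $k$. Induction on $d$ shows that every $p_2^lf$ is in the image.

Now $\Psi$ has locally finite order, so $\Psi(fH)=0$ for all test functions $H$ when $f$ has large weight. Assume that this holds for all weights greater than $d$. Let $f=\cL\tilde f$ have weight $d$, with $\tilde f$ of weight $d+2$. Then $P(\tilde fH)+b^2fH$ is a sum of test functions multiplied by polynomials of weight greater than $d$. Hence $\Psi(fH)=0$. Descending to $d=0$ shows that $\Psi$ vanishes near the chosen point, a contradiction.
\end{proof}

\subsection{The $x$-basis}

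Take all $w_i\geq0$ and the wave functions (a). Then \eqref{main} describes all conformal blocks of flowed fields at boundary points $x_i$, in any genus. Each unit of flow now adds one degenerate field.

Explicit blocks are obtained by integrating \eqref{integrand}, with $F$ any holomorphic solution of \eqref{bpz} and \eqref{vir}. Suppose that $h=\sum_ih_i\notin\Z$. The integral over $\mu_1$ along a Hankel contour gives Euler's Gamma function. Up to a constant, the result for primaries is
\begin{equation}
\boxed{\ \Big\langle\prod_i\Phi^{j_i,w_i}_{m_i}(x_i|z_i)\Big\rangle_u=\Gamma(h)\int_{\mathcal C}\frac{\prod_ady_a}{\prod_\alpha du_\alpha}\ \Theta^{\frac k2}\prod_i\mu_i^{h_i}\Big(-\sum_ix_i\Res_{z_i}e\Big)^{-h}F(v_0)\ }
\label{xbasis}
\end{equation}
The integrand does not depend on the scale of $e$. Here $\mathcal C$ is any compact twisted $(N-g)$-cycle in the fibre of $Y^\circ/\C^*\to U$, transported continuously with the parameters. It must avoid the critical points of this map and the zeroes of $\sum_ix_i\Res_{z_i}e$.

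The integral and its $u$-derivatives are residues along a tube around $\mathcal C$, so they vanish on total derivatives. By Claim~\ref{cmain}, they define a block which obeys all Ward identities and the KZB equations. I do not claim that such cycles give every linear form on \eqref{main}.

\subsection{Maximal flow violation}

Take $g=0$, $x_i=0$, $\sum w_i=2-n$ and $\sum h_i=0$. Then $N=0$.

\begin{claim}\label{cmax}
Affine blocks are in bijection with Virasoro blocks $F$ without degenerate fields, and their value on the primaries is $\prod_{i<l}z_{il}^{\beta_{il}}F(v_0)$. In a channel whose $n-2$ vertices each have total flow $-1$, and whose internal Verma modules are irreducible, the sewn affine block corresponds to the sewn Virasoro block. This holds up to a constant, to all orders in the sewing parameters.
\end{claim}

\begin{proof}
Here $Y=\C^*$, the space $\cT_Y/Q\cT_Y$ is one-dimensional, and $P_\phi=L[\xi]$ with $\xi$ any vector field regular away from the $z_i$. The first statement follows from Claim~\ref{cmain} and \eqref{sphere}.

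The reduction in Claim~\ref{csov} does not act on $\cV$. So every block is a tensor product $Z\otimes F$, where $Z$ is the block of the two free bosons with currents $J^3$ and $\chi$. This applies to the two-point pairing, with total flow $0$, and to each vertex, since $N=0$ in both cases. The sum over intermediate states therefore factorizes into a Virasoro sum and a free boson sum. The latter is the Coulomb gas correlator with charges $(J^3_0,\chi_0)=(h_i,-w_i-1)$, which is $\prod z_{il}^{\beta_{il}}$.
\end{proof}

Section 3.1.2 of \cite{rib} shows that the flow-violating structure constant is a $k$-dependent multiple of the Liouville one. With Claim~\ref{cmax}, the conformal block expansion defined by the flow-violating operator product therefore agrees term by term with the Liouville expansion. This supplies the bootstrap argument for the case which \cite{hs2} treated by the path integral.

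\section{Outlook}

String amplitudes in $AdS_3$ require the non-chiral version of \eqref{xbasis}, with $F$ a Liouville correlator and the integral taken over the whole fibre. Its integrand obeys the Ward identities up to total derivatives, but I have not studied its convergence. The regions $y_a\to z_i$, where $\mu_i\to0$, are the ones not covered by Claim~\ref{ccontact}. They should be where the discrete series appear.

It would also be useful to extend the sewing statement of Claim~\ref{cmax} to $N>0$ and to handles. Crossing symmetry and modular invariance of flowed correlators could then be compared directly with the same properties of Liouville theory.

\begin{thebibliography}{99}\small
\bibitem{skl} E. Sklyanin, \emph{Separation of variables in the Gaudin model}, J. Sov. Math. 47 (1989) 2473.
\bibitem{sto} A. Stoyanovsky, \emph{A relation between the Knizhnik--Zamolodchikov and Belavin--Polyakov--Zamolodchikov systems of partial differential equations}, math-ph/0012013.
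\bibitem{rt} S. Ribault, J. Teschner, \emph{$H_3^+$ correlators from Liouville theory}, hep-th/0502048.
\bibitem{rib} S. Ribault, \emph{Knizhnik--Zamolodchikov equations and spectral flow in $AdS_3$ string theory}, hep-th/0507114.
\bibitem{hs1} Y. Hikida, V. Schomerus, \emph{$H_3^+$ WZNW model from Liouville field theory}, arXiv:0706.1030.
\bibitem{hs2} Y. Hikida, V. Schomerus, \emph{The FZZ-duality conjecture: a proof}, arXiv:0805.3931.
\bibitem{gir} G. Giribet, \emph{Violating the string winding number maximally in Anti-de Sitter space}, arXiv:1106.4191.
\bibitem{gkr} C. Guillarmou, A. Kupiainen, R. Rhodes, \emph{Probabilistic construction of the $\mathbb H^3$-Wess--Zumino--Witten conformal field theory and correspondence with Liouville theory}, arXiv:2502.16341.
\bibitem{mrs} N. McStay, R. Reid-Edwards, S. Seet, \emph{Spectral flow in $AdS_3$ revisited}, arXiv:2611.06295.
\bibitem{ms} N. McStay, S. Seet, \emph{Unflowing spectral flow in $AdS_3$}, arXiv:2612.17034.
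\bibitem{ikt} S. Iguri, N. Kovensky, J. Toro, \emph{Solving spectral flow in $AdS_3$: from covering maps to pencils}, arXiv:2611.15070.
\bibitem{beyond} \emph{Strings in $AdS_3$ beyond the tensionless point}, arXiv:2612.16036.
\bibitem{de} A. Dei, L. Eberhardt, \emph{String correlators on $AdS_3$: four-point functions}, arXiv:2107.01481.
\bibitem{sto2} A. Stoyanovsky, \emph{Quantum Langlands duality and conformal field theory}, math/0610974.
\bibitem{tes} J. Teschner, \emph{Quantization of the Hitchin moduli spaces, Liouville theory, and the geometric Langlands correspondence I}, arXiv:1005.2846.
\bibitem{gt} D. Gaiotto, J. Teschner, \emph{Quantum analytic Langlands correspondence}, arXiv:2402.00494.
\bibitem{af} T. Arakawa, E. Frenkel, \emph{Quantum Langlands duality of representations of W-algebras}, arXiv:1807.01536.
\bibitem{sem} A. Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, hep-th/9410109.
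\bibitem{ada} D. Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, arXiv:1711.11342.
\bibitem{ffhst} J. Fjelstad, J. Fuchs, S. Hwang, A. Semikhatov, I. Tipunin, \emph{Logarithmic conformal field theories via logarithmic deformations}, hep-th/0201091.
\bibitem{mo} J. Maldacena, H. Ooguri, \emph{Strings in $AdS_3$ and the $SL(2,R)$ WZW model}, Parts 1 and 3, hep-th/0001053, hep-th/0111180.
\bibitem{fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352 (1973); \emph{Kernel functions, analytic torsion, and moduli spaces}, Mem. Amer. Math. Soc. 464 (1992).
\bibitem{ber} D. Bernard, \emph{On the Wess--Zumino--Witten models on Riemann surfaces}, Nucl. Phys. B309 (1988) 145.
\bibitem{sch} R. Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. 7 (1963) 257.
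\bibitem{kk} A. Kokotov, D. Korotkin, \emph{Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula}, J. Diff. Geom. 82 (2009) 35.
\bibitem{dun} C. Dunkl, \emph{Reflection groups and orthogonal polynomials on the sphere}, Math. Z. 197 (1988) 33.
\end{thebibliography}

\end{document}
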